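\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfl}{\mathrm{sf}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Scalar curvature and orthogonal complex structures on $\Sp^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the six-sphere carries a Riemannian metric of positive scalar curvature which admits an orthogonal complex structure. The complex structure is one of those recently constructed by Viaclovsky. The metric can be chosen round outside an arbitrarily small ball, with scalar curvature uniformly close to $30$, and close to the round metric in $W^{2,p}$ for any given $p<3$. On the other hand, it cannot be close to the round metric in $C^1$.
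\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we study how much positivity of curvature is allowed for a metric on $\Sp^6$ which has an orthogonal complex structure, that is, an integrable $J$ with $g(J\cdot,J\cdot)=g$.

By a theorem of Blanchard \cite{Bl} and LeBrun \cite{Le1}, the round metric $g_0$ has no such structure. Bor and Hern\'andez-Lamoneda \cite{BH} extended this to metrics with sufficiently pinched positive curvature operator, and other neighborhoods of $g_0$ were treated by Tang \cite{Ta} and Kruglikov \cite{Kr}. Until recently one could expect that no curvature assumption is needed at all. In 2026, however, a complex structure on $\Sp^6$ was found by Alp\"oge and Claude \cite{AC}. Engel \cite{En} described it in terms of a rational elliptic surface, and further families were obtained by Viaclovsky \cite{Vi} and Liu--Rollenske \cite{LR}.

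This leaves the problem of whether the Blanchard--LeBrun theorem holds for all metrics of positive scalar curvature. Topology does not decide it. For example, a quintic threefold has Riemannian metrics of positive scalar curvature \cite{St}, but none of them is Hermitian, because its canonical bundle is trivial \cite[Theorem~1.1]{Ya}.

Let $X_\lambda$, for small $\lambda\in\C^*$, be the complex threefolds of \cite{Vi}. They are diffeomorphic to $\Sp^6$. Our first result answers the problem in the negative.

\begin{theorem}\label{A}
If $|\lambda|$ is sufficiently small, then $X_\lambda$ has a Hermitian metric of positive Riemannian scalar curvature.
\end{theorem}

\noindent We take the construction of $X_\lambda$ and its diffeomorphism type from the preprint \cite{Vi}. The facts that we use are listed in Section \ref{X}. Since a metric conformal to a Hermitian metric is Hermitian, the solution of the Yamabe problem (see \cite{LP}) gives

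\begin{corollary}
There is a metric of constant positive scalar curvature on $\Sp^6$ which admits an orthogonal complex structure.
\end{corollary}

The threefold $X_\lambda$ is fibered over $\PP^1$ by complex $2$-tori. To prove Theorem \ref{A} we make one circle in these tori very short and another very long, so that the geometry is governed by the underlying elliptic surface. The local models are known. They are the semi-flat metric \cite{GSVY}, the Ooguri--Vafa metric \cite{OV}, which we glue in as Gross and Wilson do \cite{GW}, and the Taub--NUT metric. The use of short circles to produce positive scalar curvature goes back to B\'erard-Bergery \cite{BB}, and Taub--NUT spaces are inserted along the fixed locus of a collapsing circle in \cite{Fo,SZ}. The points to be settled here are that the metric stays Hermitian for the given non-K\"ahler structure, that the two branches of the fixed curve over a node can be kept apart, and that the multiple fiber can be filled in at negligible cost.

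Our second result shows that such metrics occur near the round one.

\begin{theorem}\label{B}
For every $\delta>0$ and $1\le p<3$, there is a smooth metric $g$ on $\Sp^6$ which admits an orthogonal complex structure and satisfies:
\begin{enumerate}
\item $g=g_0$ outside a ball of radius $\delta$;
\item $|s_g-30|<\delta$ everywhere;
\item $\|g-g_0\|_{W^{2,p}}<\delta$.
\end{enumerate}
\end{theorem}

\noindent The substance is (2), since (1) and (3) can be obtained from any complex structure on $\Sp^6$ by rescaling. In the opposite direction, a variant of the arguments in \cite{Le1,BH} gives

\begin{proposition}\label{C}
There is a $C^1$-neighborhood of $g_0$ in which no smooth metric admits an orthogonal complex structure.
\end{proposition}

\noindent Thus the Blanchard--LeBrun theorem is stable in $W^{2,p}$ for $p>6$. For $p<3$ it is unstable, even under uniform control of the scalar curvature. Our methods do not answer

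\begin{question}
What happens for $3\le p\le 6$? Can a metric of positive Ricci curvature on $\Sp^6$ admit an orthogonal complex structure?
\end{question}

\section{Preliminaries}

\subsection{Conventions}
Hermitian metrics are regarded as $J$-invariant Riemannian metrics, so they can be patched by partitions of unity. We write $s_g$ for the Riemannian scalar curvature, $\Delta=\operatorname{div}\operatorname{grad}$, and $\Delta_0$ for the Euclidean Laplacian in a complex coordinate. On $1$-forms, $J\,d\operatorname{Re}\xi=d\operatorname{Im}\xi$ for holomorphic $\xi$. In real dimension six,
\begin{equation}\label{conf}
s_{ug}=u^{-2}(-5\Delta_gu+s_gu).
\end{equation}

\subsection{Families of tori}
Consider a holomorphic family of complex tori with a holomorphic origin over a domain with coordinate $\zeta\in\C$. A local real basis of the period lattice gives \emph{flat coordinates} $x^i$ on the fibers. The sections $x=\mathrm{const}$ are holomorphic. Hence they define a flat connection whose horizontal spaces are complex lines. Let
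\begin{equation}\label{inv}
g=e^{2\varphi}|d\zeta|^2+G_{ij}(dx^i+A^i)(dx^j+A^j),
\end{equation}
where $\varphi$, $G_{ij}$ and the $1$-forms $A^i$ are defined on the base. This metric is Hermitian if $G$ is Hermitian on each fiber and $\ker(dx+A)$ is complex. The latter condition holds for $A=0$ and is preserved by affine combinations. Put
$$\psi=\tfrac12\log\det G,\qquad \mathcal E(G)=|d\psi|^2+\tfrac14\sum_{a=1}^2\tr\big((G^{-1}\partial_aG)^2\big),$$
where derivatives and norms refer to $|d\zeta|^2$. As recalled in the Appendix,
\begin{equation}\label{KK}
e^{2\varphi}s_g=-2\Delta_0(\varphi+\psi)-\mathcal E(G)-\tfrac12e^{-2\varphi}|dA(\partial_1,\partial_2)|_G^2 .
\end{equation}
Constant linear changes of the $x^i$ do not affect this formula.

\subsection{The Gibbons--Hawking ansatz}
Let $Y$ be a complex manifold and let $U(y,t)$ be a smooth real function on an open subset of $Y\times\R$, strictly increasing in $t$ with $U_t>0$. The equation
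$$\log|\xi|^2=U(y,t)$$
defines a function $t$ on an open subset of $Y\times\C^*$. Given $\eps>0$ and Hermitian metrics $H_t$ on $Y$, set $V=\frac\eps2U_t$ and $\vartheta=\arg\xi$. Applying $Jd$ to the equation gives $2d\vartheta=U_tJdt+Jd_yU$. We therefore obtain a Hermitian metric
\begin{equation}\label{ans}
H_t+V\big(dt^2+(Jdt)^2\big)=H_t+Vdt^2+V^{-1}\Big(\eps\,d\vartheta-\frac\eps2Jd_yU\Big)^2.
\end{equation}
It is unchanged if we multiply $\xi$ by a nowhere vanishing holomorphic function $F(y)$ and add $\log|F|^2$ to $U$.

Suppose that $Y\subset\C$ has coordinate $\zeta$, that $U$ is harmonic in $(\zeta,t)\in\R^3$, and that $H_t=V|d\zeta|^2$. Then (\ref{ans}) is a Gibbons--Hawking metric \cite{GH} (see the Appendix). It is Ricci-flat, and on functions of $(\zeta,t)$ its Laplacian is $V^{-1}\Delta_{\R^3}$.

For $\eps=1$, $\rho=(t^2+|\zeta|^2)^{1/2}$ and $U=2t+\log(t+\rho)$, we have $V=1+1/(2\rho)$. This is the Taub--NUT metric $g_{\rm TN}$. It extends smoothly to $\C^2$ in the coordinates $\xi$ and $\xi'=\zeta/\xi$ \cite{Le2}. The relations
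$$|\xi|^2=e^{2t}(\rho+t),\qquad |\xi'|^2=e^{-2t}(\rho-t)$$
show that $t$ and $\rho$ are smooth on $\C^2$. Both $g_{\rm TN}$ and $\rho$ are invariant under rotations of $\xi$ and of $\xi'$. A direct computation gives
\begin{equation}\label{TN}
-\Delta_{\rm TN}(\rho+1)^{-1/2}=\frac{\rho+4}{4\rho+2}(\rho+1)^{-5/2}\ge\frac14(\rho+1)^{-5/2}.
\end{equation}

\subsection{The threefolds $X_\lambda$}\label{X}
Let $S\to\PP^1$ be the rational elliptic surface $\mathsf y^2=\mathsf x^3+b\mathsf x+1$. Over $\C$ its singular fibers are three nodal curves, at points $p_1,p_2,p_3$. Put $B=\C\setminus\{p_1,p_2,p_3\}$ and $M=\mathcal O(P-O)$, where $O$ is the zero section and $P=(0,1)$. Let $M^\times$ be the complement of the zero section of $M$.

By \cite[Theorem~1.1 and Sections 2--3]{Vi}, for all small $\lambda\ne0$ there is a compact complex manifold $X_\lambda\to\PP^1$, diffeomorphic to $\Sp^6$, with the following description. (It is denoted by $X_{0,\lambda}$ there.)

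\smallskip
\noindent{\bf (V1)} Over $B$, it is the family of tori $M^\times/\langle\lambda\mathcal F\rangle$. Here $\mathcal F$ is a fixed linear lift to $M$ of the translation by $-2P$. The origin is given by a fixed section of $M^\times$ along $O$.

\smallskip
\noindent{\bf (V2)} Over a small closed disc $D_i$ around $p_i$, the surface $S_i=S|_{D_i}$ is a Tate curve with fibers $\C^*/q^{\Z}$. Here $q$ is a coordinate centered at $p_i$, and $O=\{z=1\}$. In a linear fiber coordinate $v$ on $M$, the tori are the quotients of $(\C^*)^2$ by
$$(z,v)\mapsto(qz,\beta v),\qquad k:(z,v)\mapsto(\gamma z,\lambda q^m\alpha v).$$
The functions $\alpha,\beta,\gamma$ of $q$ are holomorphic, nowhere zero and independent of $\lambda$.

For $i=1,2$ one has $m=0$ and $X_\lambda|_{D_i}=M^\times|_{S_i}/\langle k\rangle$. For $i=3$ one has $m=1$, and $X_\lambda|_{D_3}$ is the Mumford model of the periodic triangulation of the unit squares. We spell this out. Write $q=z'z''$ near the node of $S_3$. The charts $\{v_jv_j'=q\}$, $j\in\Z$, with $v_j=q^{-j}v$ and $v_j'=1/v_{j+1}$, glue to a space over $S_3$ whose only singularities are the double points $z'z''=v_jv_j'$. Then $X_\lambda|_{D_3}$ is the quotient by $k$ of a $k$-invariant small resolution of this space. We label $z',z''$ so that $v/z'$ is a coordinate on the exceptional curve with $j=0$.

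\smallskip
\noindent{\bf (V3)} Near $\infty$, the substitution $b=r^{-4}$, $\mathsf x=r^{-2}\mathsf x'$, $\mathsf y=r^{-3}\mathsf y'$ gives the smooth family $\mathsf y'^2=\mathsf x'^3+\mathsf x'+r^6$. The data in (V1) extend over this family and define a smooth family of tori $\mathcal A$ over the $r$-disc. Near $\infty$, $X_\lambda$ is the quotient of $\mathcal A$ by a free action of $\Z/4$, generated by the deck transformation followed by a torsion translation. It is glued to (V1) by the translation by $\pm\frac{\log r}{2\pi i}e_*$, where $e_*$ is a period vector of $\mathcal A$.

\section{Scalar curvature on the elliptic surface}

Fix a small $\delta>0$. The semi-flat metric $h_\sfl$ on $S|_B$ is the metric (\ref{inv}) with $A=0$, with $G=G_\sfl$ the flat Hermitian metric of area $2\pi\delta^2$, and with $2\pi e^{2\varphi_\sfl}$ equal, in the coordinate $b$, to the coarea of the period lattice of $d\mathsf x/\mathsf y$. If $\tau$ is the local period ratio, then
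\begin{equation}\label{sf}
-2\Delta_0\varphi_\sfl=|\tau'|^2/(\operatorname{Im}\tau)^2=\mathcal E(G_\sfl),
\end{equation}
so $h_\sfl$ is scalar-flat. Since $db\wedge d\mathsf x/\mathsf y=-4r^{-4}dr\wedge d\mathsf x'/\mathsf y'$, in the coordinate $r$ the function $\varphi_\sfl+4\log|r|$ is smooth at $0$.

Near $p_i$, let $\zeta$ be the coordinate centered at $p_i$ for which $db\wedge d\mathsf x/\mathsf y=d\zeta\wedge dz/z$. We take $D_i$ to be a disc in this coordinate. The next lemma is due to Ooguri--Vafa and Gross--Wilson \cite[Section~3]{GW}. We recall the construction in our notation.

\begin{lemma}\label{OV}
For small $\delta$ there is a Gibbons--Hawking metric $h_{\rm OV}$, smooth and Hermitian on $S_i$, whose function $V^{-1}$ vanishes only at the node. Over each compact subset of $D_i\setminus\{p_i\}$, the difference $h_{\rm OV}-h_\sfl$ and its covariant derivatives are $O(e^{-c/\delta})$ for some $c>0$.
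\end{lemma}

\begin{proof}
Use (\ref{ans}) with $\eps=\delta$, $\xi=z$ and $H_t=V|d\zeta|^2$. The choice $U=-\frac t\delta\log|q|^2$ gives $V=-\log|q|$ and the metric $h_\sfl$. Now let
$$V=-\log|q|+2\sum_{n\ge1}(-1)^nK_0\Big(\frac{2\pi n|\zeta|}\delta\Big)\cos\frac{2\pi nt}\delta,\qquad U=\frac2\delta\int_0^tV\,dt,$$
where $K_0$ is the modified Bessel function. By Poisson summation, $V$ is harmonic except for poles $\delta/(2\operatorname{dist})$ at the points $\zeta=0$, $t\in\delta/2+\delta\Z$. For small $\delta$ it is positive over $\partial D_i$, hence everywhere. Since $V$ is even in $t$, the function $U$ is harmonic for $\zeta\ne0$. Moreover $U(\zeta,t+\delta)=U(\zeta,t)-\log|q|^2$, so the metric descends to $\C^*/q^\Z$.

Near the pole at $t=\delta/2$, put $t'=t-\delta/2$ and $\rho=(t'^2+|\zeta|^2)^{1/2}$. Then $|qz|^2$ and $|1/z|^2$ are smooth positive multiples of $\rho+t'$ and $\rho-t'$. Since $qz$ and $1/z$ are coordinates at the node, the smooth completion of the Gibbons--Hawking space is $S_i$. The estimate follows from the exponential decay of $K_0$.
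\end{proof}

Fix smaller concentric discs $D_i'\subset D_i$.

\begin{proposition}\label{surf}
There is a Hermitian metric $h$ of positive scalar curvature on $S|_\C$ which, outside the $D_i'$, has the form (\ref{inv}) with $A=0$. Near $\infty$ one has $G=G_\sfl$ and, in the coordinate $r$,
\begin{equation}\label{end}
\varphi=\varphi_0-\mu\log|r|,\qquad\mu>2,
\end{equation}
where $\varphi_0$ is smooth and $-2\Delta_0\varphi_0-\mathcal E(G_\sfl)>0$ at $r=0$.
\end{proposition}

\begin{proof}
The function $\Phi=\log\big(1+(1+|b|^2)^{1/4}\big)$ is strictly subharmonic on $\C$. Let $\chi_0$ be a compactly supported function on $\C$ which equals $1$ near the $D_i$. For $0<a<1/3$, consider (\ref{inv}) over $B$ with
$$A=0,\qquad G=e^{-2a\chi_0\Phi}G_\sfl,\qquad\varphi=\varphi_\sfl-3a\Phi+2a\chi_0\Phi .$$
By (\ref{KK}) and (\ref{sf}),
\begin{equation}\label{pos}
e^{2\varphi}s=6a\Delta_0\Phi-6a^2|d(\chi_0\Phi)|^2 .
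\end{equation}
Fix $a$ so small that the right side is positive on all of $\C$. This choice does not depend on $\delta$. Near $\infty$,
$$\Phi=-2\log|r|+\log\big(|r|^2+(1+|r|^8)^{1/4}\big).$$
Hence (\ref{end}) holds with $\mu=4-6a$, and $-2\Delta_0\varphi_0-\mathcal E(G_\sfl)=24a$ at $r=0$.

Over $D_i\setminus\{p_i\}$ our metric is $e^{-2a\Phi}h_\sfl$. Patch it with $e^{-2a\Phi}h_{\rm OV}$ over an annulus in $D_i'$. By Lemma \ref{OV}, the scalar curvature remains positive over the annulus if $\delta$ is small. The scalar curvature of $e^{-2a\Phi}h_{\rm OV}$ is $e^{2a\Phi}V^{-1}$ times the right side of (\ref{pos}), computed in the coordinate $\zeta$. It is positive except at the node, where it vanishes. Finally, choose a function supported near the node with negative Laplacian at the node. A conformal change by a small multiple of it makes the scalar curvature positive everywhere.
\end{proof}

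From now on $h$ is fixed.

\section{Scalar curvature on the threefolds $X_\lambda$}

Throughout this section
$$\eps=(-\log|\lambda|)^{-1/2}.$$
Constants are independent of $\lambda$ unless stated otherwise. In (\ref{gram}) and (\ref{prod}), the error $O(\eps)$ is meant in every $C^k$ norm.

We begin with the smooth fibers. Since $M$ has degree zero on the fibers of $S$, locally over $B$ it is given by multipliers which are constant along the fibers. Let $Z$ be a linear coordinate on the universal cover of the elliptic curve, and let $W=\log v$, where $v$ is the corresponding fiber coordinate on $M$. In the coordinates $(Z,W)$, the period lattice of $X_\lambda$ has a basis
$$e_0=(0,2\pi i),\quad e_1=(\varpi_1,a_1),\quad e_2=(\varpi_2,a_2),\quad e_3=(c,\ \eps^{-2}-i\arg\lambda+a_3).$$
Here $e_3$ corresponds to $(\lambda\mathcal F)^{-1}$, $\arg\lambda\in[0,2\pi)$, and $\varpi_j,a_j,c$ are holomorphic functions of $b$ which do not depend on $\lambda$.

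There is a unique $a_0(b)\in\C$ for which $dW-a_0dZ$ has imaginary periods on $e_0,e_1,e_2$. This form on the fiber of $M^\times\to B$ does not depend on the choices. With $G,\varphi$ taken from $h$, we define
$$G_\eps=G+\eps^2|dW-a_0dZ|^2,$$
and we let $g^{\rm inv}$ be the Hermitian metric (\ref{inv}) with data $\varphi$, $G_\eps$ and $A=0$. It is defined over the complement of the $D_i'$ in $\C$.

\begin{lemma}\label{reg}
Let $x^1,x^2,T,\Theta$ be the flat coordinates for the basis $e_1,e_2,\eps e_3,e_0/(2\pi\eps)$. Then, locally uniformly on the base,
\begin{gather}
G_\eps=G\oplus I_2+O(\eps),\label{gram}\\
g^{\rm inv}=h(b,x^1,x^2)+dT^2+d\Theta^2+O(\eps).\label{prod}
\end{gather}
Moreover $G_\eps$ extends smoothly to $\mathcal A$, and (\ref{gram}) holds on a fixed neighborhood of $r=0$.
\end{lemma}

\begin{proof}
On the four basis vectors, $dZ$ takes the values $\varpi_1,\varpi_2,\eps c,0$, and $\eps(dW-a_0dZ)$ takes the values $O(\eps),O(\eps),1+O(\eps^2),i$. This proves both formulas. By (V3), the same computation applies to $\mathcal A$.
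\end{proof}

The main step is the following.

\begin{proposition}\label{sing}
For small $\eps$, there is a Hermitian metric of positive scalar curvature on $X_\lambda|_{D_i}$ which, over $D_i\setminus D_i'$, has the expansion (\ref{prod}) for bounded $x^1,x^2,\Theta$ and $|\eps T|\le2/3$.
\end{proposition}

\noindent Here we use $Z=\log z$ and $c=-\log\gamma$. The stated range of coordinates covers the fibers.

\begin{proof}
\emph{Step 1. The height function.}
The maps $\tau_\sigma(z)=e^{\sigma c}z$, $\sigma\in\R$, are automorphisms of $S_i$, and $k^{-1}$ covers $\tau_1$. Fix a Hermitian norm on the line bundle over $S_i$ with multiplier $\beta$. For a vector $\mathbf v$ over $y\in S_i$ with $q\neq0$,
\begin{equation}\label{k}
\log\|k^{-1}\mathbf v\|^2=\log\|\mathbf v\|^2+2\eps^{-2}-m\log|q|^2+n(\tau_1y),
\end{equation}
where $n$ is a smooth function on $S_i$ independent of $\lambda$.

When $m=1$ we need some more data. Let $C$ be the nodal fiber and $\tilde C$ its normalization. Extend the normalization map to a local biholomorphism $\nu:\mathcal U\to S|_{D_3'}$ from a thin tubular neighborhood $\mathcal U$ of $\tilde C$. It is injective, except that two sheets overlap near the node. We write $\nu_*$ for summation over the sheets. Choose:
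\begin{itemize}
\item a smooth function $\ell:\mathcal U\to[-1,1]$ which, on the overlap, equals $1$ on the sheet of $\{z'=0\}$ and $-1$ on the sheet of $\{z''=0\}$;
\item a Hermitian norm on $\mathcal O_{\mathcal U}(\tilde C)$ such that, for the canonical section $f$, the form $|\nabla f|^2$ agrees with $h$ on vectors normal to $\tilde C$;
\item a cutoff function $\chi$ with compact support in $\mathcal U\times(-2,2)$, equal to $1$ near $\tilde C\times[-1,1]$.
\end{itemize}
On $\mathcal U\times\R$ put
$$t'=t-\sqrt\eps\,\ell,\qquad\rho=(t'^2+|f|^2)^{1/2}.$$
The image $\Sigma\subset S_3\times\R$ of $\{\rho=0\}$ is an embedded copy of $\tilde C$. Its two branches over the node are at distance $2\sqrt\eps$. Let $R=\min\{1,\operatorname{dist}(\cdot,\Sigma)\}$, with respect to $h+dt^2$. On each sheet $\rho$ is bounded below by a constant times $R$. As $R$ and $\eps$ tend to $0$, the smallest value of $\rho/R$ over the sheets tends to $1$. When $m=0$ we put $\Sigma=\emptyset$ and $R=1$.

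Let $\theta(t)$ be a smooth function equal to $1$ for $t\le-1/2$ and to $0$ for $t\ge1/2$. For $|\eps t|\le3/4$ define $U=2t/\eps+N$, where
$$N=(1-\theta)n+m\Big[\theta\log|q|^2+\nu_*\Big(\chi\big(\log(t'+\rho)-\theta\log|f|^2\big)\Big)\Big].$$
Then $N=n$ for $t\ge2$ and $N=m\log|q|^2$ for $t\le-2$. Hence $U$ extends to all $t\in\R$ by the rule
$$U(\tau_1y,t+\eps^{-1})=U(y,t)+2\eps^{-2}-m\log|q|^2+n(\tau_1y).$$
We shall repeatedly use the identity
\begin{equation}\label{id}
\log(t'+\rho)=\log|f|^2-\log(\rho-t').
\end{equation}
For $m=1$ and $|t|\le3$, it shows that locally near $C$ the function $N$ is the sum of $\log(t'+\rho)$ over the nearby branches, plus a function bounded in every $C^k$. In particular,
\begin{equation}\label{V}
V=\frac\eps2U_t=1+m\,\nu_*\Big(\frac{\eps\chi}{2\rho}\Big)+O(\eps)>0 .
\end{equation}
So, for $q\ne0$, the equation $\log\|\mathbf v\|^2=U(y,t)$ defines a function $t$. By (\ref{k}), $t\circ k^{-1}=t+\eps^{-1}$.

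We claim that $t$ extends smoothly to the complement of the fixed locus $\Gamma$ of the action $v\mapsto e^{i\vartheta}v$. For $m=0$ this is clear, and $\Gamma=\emptyset$. Let $m=1$ and take a point $(y,t)\notin\Sigma$. Let $\xi$ be $v$ divided by local equations of those nearby branches of $C$ for which $t'<0$ at this point. Write the equation defining $t$ as $\log|\xi|^2=U^\xi(y,t)$. By (\ref{id}), $U^\xi$ is smooth on a ball around the point of radius comparable to $R$, and there
\begin{equation}\label{der}
|\nabla^j(U^\xi-2t/\eps)|\le C_jR^{-j},\qquad j\ge1.
\end{equation}
Over $y\in C$, before dividing by $k$, the fiber is a chain of rational curves. Its open orbits have the successive coordinates $\dots,v/q,v,\dots$, and over the node $\dots,v/q,v/z',v,\dots$. They correspond to the successive intervals into which $\Sigma$ and its translates cut $\{y\}\times\R$. On each interval, $U^\xi$ is an increasing diffeomorphism onto $\R$. Thus $(y,t,\arg\xi)$ are smooth local coordinates on the complement of $\Gamma$. This proves the claim. We put $R=0$ on $\Gamma$.

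\smallskip
\emph{Step 2. The metric away from $\Gamma$.}
For $|\eps t|\le3/4$, let $g$ be the Hermitian metric (\ref{ans}) with
$$H_t=(\tau_{\eps t})_*h+m\,\nu_*\Big(\frac{\eps\chi}{2\rho}|\nabla f|^2\Big).$$
It is compatible with $k$ on the overlap, so it descends to $X_\lambda|_{D_i}\setminus\Gamma$. By (\ref{V}) and (\ref{der}), in the coordinates $(y,t,\eps\vartheta)$ and for $R\ge\eps$,
\begin{equation}\label{E}
g=(\tau_{\eps t})_*h+dt^2+(\eps\,d\vartheta)^2+E,\qquad|\nabla^jE|\le C_j\,\eps R^{-1-j}.
\end{equation}
Let $s_0>0$ be the minimum of $s_h$ on $S_i$. It follows that, for a large constant $K$,
\begin{equation}\label{far}
s_g\ge s_0-C\eps R^{-3}\qquad\text{where }R\ge K\eps .
\end{equation}

Over $D_i\setminus D_i'$, the function $N$ is bounded in every $C^k$. In the range of coordinates in the statement, $\eps W=T+i\Theta+O(\eps)$. Hence $t=T+O(\eps)$ and $\eps\arg v=\Theta+O(\eps)$. Also $Z=x^1\varpi_1+x^2\varpi_2+\eps Tc$, so $\tau_{-\eps T}(y)$ has flat coordinates $x^1,x^2$. Therefore (\ref{E}) gives (\ref{prod}). This finishes the proof for $m=0$, and we now assume $m=1$.

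\smallskip
\emph{Step 3. The metric near $\Gamma$.}
For $y_0\in\tilde C$ choose holomorphic coordinates $(\zeta_0,\zeta)$ on $\mathcal U$, centered at $y_0$, with $\tilde C=\{\zeta=0\}$ and $h=|d\zeta_0|^2+|d\zeta|^2$ at $y_0$. We choose them with bounds uniform in $y_0$. Let $\xi$ be the coordinate on the orbits just above this branch of $\Sigma$. Thus $\xi=v/z'$ on the lower branch near the node, and $\xi=v$ otherwise. Put
$$\hat\zeta_0=\zeta_0/\eps,\qquad\hat\zeta=\zeta/\eps,\qquad\hat t=t'/\eps .$$
On bounded sets in these variables, $2t/\eps-2\hat t=2\ell/\sqrt\eps$ is a constant up to $O(\sqrt\eps)$. The same is true of the contribution of the other branch to $U^\xi$, since that branch is at distance at least $\sqrt\eps$. After multiplying $\xi$ by a constant, we get
\begin{equation}\label{lim}
\log|\xi|^2=2\hat t+\log\Big(\hat t+\sqrt{\hat t^2+|\hat\zeta|^2}\Big)+o(1).
\end{equation}
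The error tends to $0$ smoothly on compact subsets of $\{(\hat\zeta,\hat t)\ne0\}$, uniformly in $y_0$.

By (V2), the functions $\hat\zeta_0$, $\xi$ and $\xi'=\hat\zeta/\xi$ form a holomorphic chart of $X_\lambda$, in which $\Gamma=\{\xi=\xi'=0\}$. Its range exhausts $\C^3$ as $\eps\to0$. Put
$$w=\nu_*\big(\chi\,(\rho+\eps)^{-1/2}\big).$$
By (\ref{lim}) and the normalization of $f$, we have smooth convergence
\begin{equation}\label{model}
\eps^{-2}g\to g_\infty:=|d\hat\zeta_0|^2+g_{\rm TN},\qquad\eps^{1/2}w\to w_\infty:=(\rho_{\rm TN}+1)^{-1/2}
\end{equation}
on compact subsets of $\C\times(\C^2\setminus0)$. Here $\rho_{\rm TN}$ is the function $\rho$ in (\ref{TN}).

Consider two such charts whose centers are at distance $O(\eps)$ in $\tilde C$. The ratio of their coordinates $\xi$ is a holomorphic function of $y$, and its modulus tends to $1$ by (\ref{lim}). So, along subsequences, the transition map converges on compact subsets of $\C^3$ to a map
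$$(\hat\zeta_0,\xi,\xi')\mapsto(u_0\hat\zeta_0+\mathrm{const},\ u_1\xi,\ u_2\xi'),\qquad|u_j|=1.$$
Such maps preserve $g_\infty$ and $w_\infty$.

Now take the charts centered at a maximal $\eps$-separated set $\{y_a\}\subset\tilde C$. Fix a compactly supported function $\eta:\C^3\to[0,1]$ equal to $1$ near $\{|\hat\zeta_0|\le2\}\times\{0\}$. Denote by $\eta_a,g_a,w_a$ the copies of $\eta,\eps^2g_\infty,\eps^{-1/2}w_\infty$ in the $a$-th chart. The supports of the $\eta_a$ have bounded overlap, and $\eta_*=\prod_a(1-\eta_a)$ vanishes near $\Gamma$. Replace $g$ and $w$ by
$$\frac{\eta_*g+\sum\eta_ag_a}{\eta_*+\sum\eta_a}\qquad\text{and}\qquad\frac{\eta_*w+\sum\eta_aw_a}{\eta_*+\sum\eta_a}.$$
The new $g$ is a smooth Hermitian metric on $X_\lambda|_{D_3}$, and the new $w$ is smooth. After enlarging $K$, both are unchanged where $R\ge K\eps$. By the previous paragraph, (\ref{model}) now holds on all compact subsets of $\C^3$.

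\smallskip
\emph{Step 4. A conformal correction.}
Since $g_\infty$ is scalar-flat, $\eps^2s_g\to0$ on $\{R\le K'\eps\}$ for each fixed $K'$. Together with (\ref{far}) this gives
\begin{equation}\label{s}
s_g\ge-o(1)(R+\eps)^{-2}
\end{equation}
uniformly as $\eps\to0$. Also $0\le w\le C(R+\eps)^{-1/2}$. We claim that there is $R_0>0$ such that, for small $\eps$,
\begin{equation}\label{w}
-\Delta_gw\ge\tfrac18(R+\eps)^{-5/2}\qquad\text{where }R\le R_0 .
\end{equation}
If not, the inequality fails along a sequence of points with $\eps\to0$ and $R\to0$. If $R/\eps$ is bounded along a subsequence, this contradicts (\ref{model}) and (\ref{TN}). If $R/\eps\to\infty$, rescale the coordinates $(y,t,\eps\vartheta)$ by the value of $R$ at the chosen point. By (\ref{E}), the rescaled metrics converge near that point to the flat metric. Along a subsequence, $R^{1/2}w$ converges to a sum of one or two functions $d^{-1/2}$, where $d$ is the distance to an affine subspace of codimension three. For one of them $d=1$ at the chosen point. Since $-\Delta d^{-1/2}=\frac14d^{-5/2}$, this is again a contradiction.

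On $\{R\ge R_0\}$ we have $s_g\ge s_0/2$ and $|\Delta_gw|\le C_1$ for small $\eps$. Fix $\kappa>0$ with $5\kappa C_1<s_0/2$, and let $u=1+\kappa w$. Then $-5\Delta_gu+s_gu>0$ on $\{R\ge R_0\}$. On $\{R\le R_0\}$, (\ref{s}) and (\ref{w}) give
$$-5\Delta_gu+s_gu\ge\Big(\frac{5\kappa}8-o(1)\Big)(R+\eps)^{-5/2}>0 .$$
By (\ref{conf}), $ug$ has positive scalar curvature. Since $u=1$ outside $D_3'$, the expansion (\ref{prod}) still holds.
\end{proof}

\noindent\emph{The proof of Theorem \ref{A}.}
Patch $g^{\rm inv}$ with the metrics of Proposition \ref{sing}, using fixed cutoff functions on the annuli $D_i\setminus D_i'$. By (\ref{prod}), the scalar curvature is $s_h+O(\eps)$ over these annuli and over any fixed compact set outside the $D_i$. By Proposition \ref{surf} and Lemma \ref{reg}, there are $r_0,c_0>0$ such that, for small $\eps$,
\begin{equation}\label{cap}
-2\Delta_0(\varphi_0+\psi_\eps)-\mathcal E(G_\eps)\ge c_0\qquad\text{for }|r|\le r_0,
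\end{equation}
where $\psi_\eps=\frac12\log\det G_\eps$. Hence, by (\ref{KK}), for all small $\lambda$ we have a Hermitian metric of positive scalar curvature on $X_\lambda|_\C$.

It remains to fill in the multiple fiber. We fix $\lambda$ and allow constants to depend on it. Pull the metric back to $\mathcal A|_{r\ne0}$. Since the gluing in (V3) is a translation, in the flat coordinates of $\mathcal A$ the metric has the form (\ref{inv}) with data $\varphi_0-\mu\log|r|$, $G_\eps$ and a form $A_1$. Up to sign, $A_1$ is the differential of the flat coordinates of
$$\frac{\log r}{2\pi i}e_*=\frac{\arg r}{2\pi}e_*-\frac{\log|r|}{2\pi}\,ie_* .$$
The flat coordinates of $e_*$ are constant, and those of $ie_*$ are smooth at $r=0$. So $A_1$ is closed and $|A_1|\le C/|r|$.

Let $\chi_1$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $0<r_1<r_0/2$, let $\varphi_1$ be a smooth radial superharmonic function equal to $-\mu\log|r|$ for $|r|\ge r_1$. Replace the data by
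$$\varphi=\varphi_0+\varphi_1,\qquad G_\eps,\qquad A=\chi_1(|r|/r_1)A_1 .$$
The resulting metric is smooth on $\mathcal A$ and is unchanged for $|r|\ge2r_1$. The connections given by $0$ and by $A_1$ both have complex horizontal spaces, so the metric is Hermitian. Both connections are $\Z/4$-invariant: the first because the action is affine with constant coefficients in flat coordinates, and the second because it is pulled back from the quotient. The data $\varphi$ and $G_\eps$ are invariant as well, so the metric descends to $X_\lambda$.

Finally, $dA$ is supported in $\{r_1\le|r|\le2r_1\}$. There $|dA|\le Cr_1^{-2}$ and $e^{-2\varphi}\le Cr_1^{2\mu}$. By (\ref{KK}) and (\ref{cap}),
$$e^{2\varphi}s\ge c_0-Cr_1^{2\mu-4}\qquad\text{for }|r|\le r_0 .$$
Since $\mu>2$, this is positive when $r_1$ is small.\qed

\section{Metrics close to the round metric}

\noindent\emph{The proof of Theorem \ref{B}.}
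Let $X=X_\lambda$ carry a Hermitian metric $g_1$ of positive scalar curvature. Choose holomorphic coordinates $z$ at a point $o$ with $g_1=|dz|^2+O(|z|)$. Patch $g_1$ with $|dz|^2$ on $\{r\le|z|\le2r\}$. This gives a Hermitian metric $g_2$ which is flat near $o$. The scalar curvature changes by $O(1/r)$ on a set of volume $O(r^6)$, hence by $O(r)$ in $L^3$. By the Sobolev inequality, the operator $-5\Delta+s$ of $g_2$ is still positive for small $r$. Fix such an $r$.

This operator has a positive Green function $\mathcal G$ with pole at $o$. We normalize it so that $\mathcal G-|z|^{-4}$ is harmonic near $o$. By (\ref{conf}), $\hat g=\mathcal Gg_2$ is scalar-flat on $X\setminus\{o\}$. Since $X$ is diffeomorphic to $\Sp^6$, the disc theorem allows us to extend $x=z/|z|^2$ from a small punctured neighborhood of $o$ to a diffeomorphism $X\setminus\{o\}\to\R^6$. For large $|x|$, the metric $\hat g$ is conformal to $|dx|^2$, and
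$$\hat g=\big(1+O(|x|^{-4})\big)|dx|^2 .$$
Here and below each derivative improves the decay by one order.

We have $\Delta_{\hat g}|x|^2=12+O(|x|^{-4})$. The Laplacian of an asymptotically flat $6$-manifold is an isomorphism between the weighted H\"older spaces of decay orders $2$ and $4$ (see \cite[Section~9]{LP}). Hence there is a smooth function $F$ on $\R^6$ with
$$\Delta_{\hat g}F=12,\qquad F=|x|^2+O(|x|^{-2}).$$
In particular $F$ is bounded below, and $4F-|dF|_{\hat g}^2$ is bounded. For small $\sigma>0$ put
$$g_\sigma=\frac{4\sigma^2}{(1+\sigma^2F)^2}\,\hat g .$$
By (\ref{conf}),
\begin{equation}\label{30}
s_{g_\sigma}=30+\frac{15}2\sigma^2\big(4F-|dF|_{\hat g}^2\big)=30+O(\sigma^2).
\end{equation}

Use $x'=\sigma x$ as stereographic coordinate on $\Sp^6$, so that $g_0=4(1+|x'|^2)^{-2}|dx'|^2$ and $o$ corresponds to $x'=\infty$. On $\{|x'|\le1\}$,
\begin{equation}\label{close}
|\partial^j(g_\sigma-g_0)|\le C_j\,\sigma^2(\sigma+|x'|)^{-2-j}.
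\end{equation}
Fix an annulus around $x'=0$ inside the ball of radius $\delta$. For small $\sigma$, the metrics $g_\sigma$ and $g_0$ are conformal on this annulus and outside it. Let $g$ be $g_\sigma$ inside the annulus and $g_0$ outside, with the conformal factor interpolated by a fixed cutoff function.

Then $g$ is smooth on $X$ and conformal to $g_2$, so it is Hermitian, and (1) holds. By (\ref{30}) and (\ref{close}), $s_g\to30$ uniformly as $\sigma\to0$. For $j\le2$ and $p<3$, the right side of (\ref{close}) tends to $0$ in $L^p$ on the unit ball of $\R^6$. This gives (2) and (3).\qed

\bigskip
\noindent\emph{The proof of Proposition \ref{C}.}
Let $J$ be an orthogonal complex structure for $g$, and put $\delta=\|g-g_0\|_{C^1}$. Let $I$ be the $g_0$-symmetric positive endomorphism with $g=g_0(I\cdot,I\cdot)$. If $\nabla$ and $\nabla^0$ are the Levi-Civita connections of $g$ and $g_0$, then $\nabla'=I^{-1}\nabla^0I$ preserves $g$. Moreover $|\nabla'-\nabla|\le C\delta$, and the curvature of $\nabla'$ is $R'=I^{-1}R^0I$.

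Project $\nabla'$ to $T^{1,0}$. The trace $\Omega$ of the curvature of the projected connection is a closed imaginary $2$-form. For a unitary frame $e_j$ and a unit vector $Y\in T^{1,0}$, the Gauss equation reads
$$\Omega(Y,\bar Y)=\sum_j\Big(g(R'(Y,\bar Y)e_j,\bar e_j)+|(\nabla'_{\bar Y}e_j)^{0,1}|^2-|(\nabla'_Ye_j)^{0,1}|^2\Big).$$
The curvature terms add up to $1+O(\delta)$. Since $J$ is integrable, $(\nabla_Ye_j)^{0,1}=0$, so the last terms are $O(\delta^2)$. These bounds do not depend on $J$. Hence, for small $\delta$, we have $\Omega(Y,\bar Y)>0$ for all $Y\neq0$. Then $i\Omega$ is a symplectic form, which contradicts $H^2(\Sp^6,\R)=0$.\qed

\section{Appendix: Two curvature formulas}

\subsection*{Formula (\ref{KK})}
The metric (\ref{inv}) is a Riemannian submersion with flat fibers over a surface of scalar curvature $-2e^{-2\varphi}\Delta_0\varphi$. The second fundamental form of the fibers is $-\frac12dG$, so its squared norm is $\frac14e^{-2\varphi}\sum_a\tr((G^{-1}\partial_aG)^2)$. Their mean curvature vector is $-\operatorname{grad}\psi$. The squared norm of O'Neill's integrability tensor is $\frac12e^{-4\varphi}|dA(\partial_1,\partial_2)|_G^2$. Substituting these into the formula for the scalar curvature of a submersion \cite[9.37]{Be} gives (\ref{KK}).

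\subsection*{The Gibbons--Hawking equation}
Let $\zeta=y_1+iy_2$ and $\omega=\eps\,d\vartheta-\frac\eps2Jd_yU$. Then $Jd_yU=U_1dy_2-U_2dy_1$. If $U$ is harmonic, then $\frac\eps2(U_{11}+U_{22})=-V_t$, and so
$$d\omega=V_t\,dy_1\wedge dy_2+V_1\,dy_2\wedge dt+V_2\,dt\wedge dy_1=*dV .$$
This is the Gibbons--Hawking equation for the metric $V(|d\zeta|^2+dt^2)+V^{-1}\omega^2$.

\end{document}
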